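\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\FHC}{\mathrm{FHC}}
\newcommand{\rest}{\!\upharpoonright\!}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem*{nnthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Geometric duality and perfect graphs by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borodulin--Nadzieja, Farkas, and Pelczar--Barwacz proved that two
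hereditary families of finite sets generate mutually dual norms exactly
when they are the cliques and the anti-cliques of a perfect graph. Their
proof rests on Chv\'atal's polyhedral characterization of perfect graphs,
whose two directions are usually established by separate arguments. We give
a self-contained proof of their theorem, with all of its equivalent
conditions, in which one short induction on integer vectors yields both
directions. The underlying set may have any cardinality.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mc{F}$ be a family of finite subsets of $\NN$ which contains the
singletons and is closed under taking subsets. For $x\in\RR^\NN$ put
\[ \|x\|_{\mc{F}}=\sup\Big\{\sum_{n\in F}|x(n)|:F\in\mc{F}\Big\}. \]
The sequences for which this is finite form a Banach space $Y_{\mc{F}}$, and
the closure of $c_{00}$ in $Y_{\mc{F}}$ is the \emph{combinatorial space}
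$X_{\mc{F}}$ (see \cite{ZOO} for a survey). A functional on $X_{\mc{F}}$ is
determined by its values on the unit vectors, so $X_{\mc{F}}^*$ is a sequence
space too. When it equals $Y_{\mc{H}}$, with the same norm, $\mc{H}$ is called
the \emph{geometric dual} of $\mc{F}$.

\smallskip
The identities $c_0^*=\ell_1$ and $\ell_1^*=\ell_\infty$ are of this form. Bang
and Odell \cite{BO} found another instance, given by the chains and the
anti-chains of the dyadic tree. Borodulin--Nadzieja, Farkas, and
Pelczar--Barwacz \cite{BFP} determined all of them:

\begin{nnthm}
Two families $\mc{F}_0$ and $\mc{F}_1$ are geometric duals precisely when,
for some perfect graph $G$, the members of $\mc{F}_0$ are the finite cliques of
$G$ and the members of $\mc{F}_1$ are the finite anti-cliques of $G$.
\end{nnthm}

The proof in \cite{BFP} reduces this to a theorem of Chv\'atal
\cite{Chvatal}, which builds on Fulkerson \cite{Fulkerson} and Lov\'asz
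\cite{Lovasz}: a finite graph is perfect iff the convex hull of the indicator
functions of its anti-cliques is cut out by non-negativity and the clique
inequalities. That theorem is quoted there, and it carries the difficulty.
Its standard proof (see Knuth \cite{Knuth} or Schrijver
\cite[Chapter 65]{Schrijver}) has two halves. For one direction, one proves
Lov\'asz' replication lemma, blows up the vertices into cliques, and colors
the enlarged graph. For the other, one uses the polytope to find an
anti-clique meeting all largest cliques, and builds a coloring by a second
induction.

\smallskip
We replace all of this by one statement, Lemma \ref{key}. Consider the
$\{0,\pm1\}$-valued vectors supported on anti-cliques. The lemma says that
\emph{if every indicator function of norm at most $k$ is $k$ times a convex
combination of such vectors, then every integer vector of norm at most $k$
is a sum of $k$ of them.} Its hypothesis follows both from perfection and
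from duality. Its conclusion gives perfection when applied to indicator
functions, and duality when applied to rounded multiples of a real vector.
Thus no vertex is replicated, no auxiliary graph is built, and the converse
needs no argument of its own. Nor do we have to show beforehand that the
family consists of the cliques of a graph.

\smallskip
The two moves in the proof of the lemma are classical. Lowering a weight by
one and taking the color class through that vertex is the idea behind
Lov\'asz' replication lemma; Trotignon \cite[Section 2]{Trotignon} gives a
particularly short version. Removing an anti-clique which occurs in a
fractional coloring is the polyhedral idea of
\cite{Fulkerson,Lovasz,Chvatal}. Our contribution is to make them a single
inductive step. The finite-dimensional facts so obtained are known, and the
sign-symmetric polytopes of perfect graphs were studied earlier by Reisner
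\cite{Reisner} and by Kohl, Olsen, and Sanyal \cite{KOS}.

\smallskip
In Section \ref{norms} we fix notation and recall the three textbook results
that we use. In Section \ref{graphs} we prove the lemma. In Section
\ref{duality} we deduce the theorem in the full form of
\cite[Theorem 4.6]{BFP}, together with the perfect graph theorem.

\section{Combinatorial norms and their duals}\label{norms}

Countability will play no role, so we work over an arbitrary non-empty set
$\Omega$. Let $\FHC=\FHC(\Omega)$ be the set of hereditary families of finite
sets covering $\Omega$, let $c_{00}$ be the space of finitely supported vectors
in $\RR^\Omega$, and define $\|\cdot\|_{\mc{F}}$, $Y_{\mc{F}}$, and $X_{\mc{F}}$ as
above. We write $B(X)$ for the closed unit ball of $X$, $\one_A$ for the
indicator function of $A$, and $e_n$ for $\one_{\{n\}}$. We also put
$x(F)=\sum_{n\in F}x(n)$ for finite $F$, and
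$\langle x,y\rangle=\sum_nx(n)y(n)$ when $x$ or $y$ is in $c_{00}$.

For a family $\mc{H}$ of finite sets, its \emph{sign vectors} form the set
\[ W(\mc{H})=\big\{\sigma\in\{0,\pm1\}^\Omega:\supp(\sigma)\in\mc{H}\big\}. \]
For $\mc{F},\mc{H}\in\FHC$ and $y\in\RR^\Omega$ we have
\begin{align}
\|y\|_{\mc{H}}&=\sup\big\{\langle\sigma,y\rangle:\sigma\in W(\mc{H})\big\},
\label{norm}\\
\|y\|^*_{\mc{F}}&:=\sup\big\{\langle x,y\rangle:x\in B(X_{\mc{F}})\cap c_{00}\big\}.
\label{dualnorm}
\end{align}
Since $c_{00}$ is dense in $X_{\mc{F}}$, the space $X_{\mc{F}}^*$ consists of
those $y$ for which \eqref{dualnorm} is finite, and \eqref{dualnorm} is its
norm. In particular, $c_{00}\subseteq X_{\mc{F}}^*$.

For a non-empty finite $V\subseteq\Omega$, let
$\mc{F}\rest V=\{F\in\mc{F}:F\subseteq V\}$. We identify $\RR^V$, and hence
$X_{\mc{F}\upharpoonright V}$, with the vectors supported in $V$. The set of
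inclusion-maximal members of $\mc{H}$ is denoted by $\max(\mc{H})$.

\smallskip
We use the following standard results without proof.
\begin{itemize}
\item \emph{Separation:} if $K\subseteq\RR^V$ is non-empty, compact, and
convex, and $x\in\RR^V\setminus K$, then
$\langle x,y\rangle>\max_{z\in K}\langle z,y\rangle$ for some $y\in\RR^V$.
\item \emph{Minkowski's theorem:} such a $K$ is the convex hull of the set
$\Ext(K)$ of its extreme points.
\item \emph{Goldstine's theorem:} for every Banach space $X$, the weak$^*$
closure of $B(X)$ in $X^{**}$ is $B(X^{**})$.
\end{itemize}
The last two, like the next fact (compare \cite[Proposition 2.4]{ZOO}), are
needed only for conditions (1) and (4) of Theorem \ref{main}.

\begin{fact}\label{ext}
If $V$ is finite and $\mc{H}\in\FHC(V)$, then
$\Ext(\conv W(\mc{H}))=W(\max(\mc{H}))$.
\end{fact}
\begin{proof}
Every extreme point is some $\sigma\in W(\mc{H})$. If $\supp(\sigma)$ can be
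enlarged within $\mc{H}$ by a point $n$, then $\sigma$ is the midpoint of
$\sigma\pm e_n\in W(\mc{H})$. If $\supp(\sigma)$ is maximal and $\sigma$ is a
convex combination of elements of $W(\mc{H})$ with positive coefficients, then
each of them agrees with $\sigma$ on $\supp(\sigma)$, and so equals $\sigma$.
\end{proof}

\section{Graphs and sums of sign vectors}\label{graphs}

For a graph $G$ on $\Omega$, let $\mc{C}(G)$ and $\mc{A}(G)$ be the families of
its finite cliques and finite anti-cliques (independent sets). For a
non-empty finite $V\subseteq\Omega$, let $\omega(G\rest V)$ be the largest size
of a clique in $V$, and $\chi(G\rest V)$ the least number of anti-cliques
covering $V$. Always $\omega(G\rest V)\leq\chi(G\rest V)$, and $G$ is
\emph{perfect} if equality holds for every such $V$.

Following \cite{BFP}, with $\mc{F}\in\FHC$ we associate the family
\[ \mc{F}^\perp=\big\{A\subseteq\Omega\text{ finite}:
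|A\cap F|\leq1\text{ for all }F\in\mc{F}\big\}\in\FHC \]
and the graph $G_{\mc{F}}$ whose edges are the two-element members of
$\mc{F}$. Because $\mc{F}$ is hereditary,
\begin{equation}\label{graph}
\mc{F}\subseteq\mc{C}(G_{\mc{F}})\quad\text{and}\quad
\mc{F}^\perp=\mc{A}(G_{\mc{F}}).
\end{equation}
In particular, $\mc{C}(G)^\perp=\mc{A}(G)$ for every graph $G$.

\begin{lem}\label{key}
Let $\mc{F}\in\FHC$ and $W=W(\mc{F}^\perp)$. Assume that
\[ \tag{$*$} \one_V\in k\cdot\conv W\quad\text{for all finite $V$ and all
integers $k\geq1$ with }\|\one_V\|_{\mc{F}}\leq k. \]
Then, for every integer $k\geq0$, each integer-valued $x\in c_{00}$ with
$\|x\|_{\mc{F}}\leq k$ is a sum of $k$ elements of $W$.
\end{lem}
\begin{proof}
We use induction on $\sum_n|x(n)|$, for all $k$ at once. Since $0\in W$ and
changes of signs preserve both $W$ and the norm, we may assume that
$0\neq x\geq0$; then $k\geq1$. Choose $v$ with $x(v)$ largest and put
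\[ y=x\ \text{ if }x(v)=1,\qquad y=x-e_v\ \text{ if }x(v)\geq2. \]
By $(*)$ in the first case, and by induction in the second,
\[ y=\sum_i\lambda_i\sigma_i\quad\text{with }\ \sigma_i\in W,\ \
\lambda_i>0,\ \ \sum_i\lambda_i=k. \]
As $y(v)>0$, we may assume that $\sigma_1(v)=1$. Let
$A=\supp(\sigma_1)\cap\supp(x)$ and $x'=x-\one_A$, so that
$v\in A\in\mc{F}^\perp$ and $x'\geq0$.

Take any $F\in\mc{F}$ contained in $\supp(x)$. If $F$ meets $A$, then
$x'(F)<x(F)\leq k$. If it does not, then $v\notin F$ and $\sigma_1(F)=0$,
while $\sigma_i(F)\leq1$ for all $i$, so
\[ x'(F)=y(F)\leq k-\lambda_1<k. \]
Since $x'(F)$ is an integer, this shows that $\|x'\|_{\mc{F}}\leq k-1$. By
induction $x'$ is a sum of $k-1$ elements of $W$, and $x=x'+\one_A$.
\end{proof}

\section{Geometric duality}\label{duality}

\begin{df}
For $\mc{F},\mc{H}\in\FHC$, the family $\mc{H}$ is the \emph{geometric dual} of
$\mc{F}$ if $Y_{\mc{H}}=X_{\mc{F}}^*$ with equal norms, that is, if
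$\|y\|_{\mc{H}}=\|y\|^*_{\mc{F}}$ for all $y\in\RR^\Omega$.
\end{df}

We first check that this relation is symmetric and that $\mc{F}^\perp$ is the
only candidate for $\mc{H}$, as observed in \cite[Proposition 4.2]{BFP}.

\begin{prop}\label{sym}
If $\mc{H}$ is the geometric dual of $\mc{F}$, then $\mc{H}=\mc{F}^\perp$ and
$\mc{F}$ is the geometric dual of $\mc{H}$.
\end{prop}
\begin{proof}
Let $A$ be finite and non-empty. The number $\|\one_A\|^*_{\mc{F}}$ is the
maximum of $x(A)$ over the compact set
$B(X_{\mc{F}\upharpoonright A})\subseteq[-1,1]^A$. Hence
\[ A\in\mc{H}\iff\|\one_A\|_{\mc{H}}=|A|\iff\|\one_A\|^*_{\mc{F}}=|A|
\iff\|\one_A\|_{\mc{F}}\leq1\iff A\in\mc{F}^\perp. \]
Now let $x\in\RR^\Omega$. Every $y\in B(X_{\mc{H}})\cap c_{00}$ has
$\|y\|^*_{\mc{F}}\leq1$, so
$\langle x,y\rangle=\langle x\one_{\supp(y)},y\rangle\leq\|x\|_{\mc{F}}$. Thus
$\|x\|^*_{\mc{H}}\leq\|x\|_{\mc{F}}$. The opposite inequality follows from
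\eqref{norm} and \eqref{dualnorm}, because $\mc{H}=\mc{F}^\perp$ gives
$W(\mc{F})\subseteq B(X_{\mc{H}})\cap c_{00}$.
\end{proof}

Conditions (0)--(5) below are those of \cite[Theorem 4.6]{BFP}. Condition (6)
is the conclusion of Lemma \ref{key}.

\begin{thm}\label{main}
For $\mc{F}\in\FHC$ and $W=W(\mc{F}^\perp)$, the following are equivalent:
\begin{itemize}\setlength\itemsep{0.1cm}
\item[(0)] $\mc{F}$ and $\mc{F}^\perp$ are geometric duals.
\item[(1)] $\Ext(B(X_{\mc{F}\upharpoonright V}))=W(\max(\mc{F}^\perp\rest V))$
for all non-empty finite $V\subseteq\Omega$.
\item[(2)] $B(X_{\mc{F}})\cap c_{00}=\conv W$.
\item[(3)] $B(X_{\mc{F}})$ is the norm closure of $\conv W$.
\item[(4)] $B(X_{\mc{F}}^{**})$ is the weak$^*$ closure of $\conv W$ in
$X_{\mc{F}}^{**}$.
\item[(5)] $\mc{F}=\mc{C}(G)$ for some perfect graph $G$ on $\Omega$.
\item[(6)] For every integer $k\geq0$, each integer-valued $x\in c_{00}$ with
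$\|x\|_{\mc{F}}\leq k$ is a sum of $k$ elements of $W$.
\end{itemize}
\end{thm}

The theorem stated in the introduction is (0)$\leftrightarrow$(5), combined
with Proposition \ref{sym} and $\mc{C}(G)^\perp=\mc{A}(G)$. As in \cite{BFP},
Lov\'asz' theorem \cite{Lovasz} comes out as a consequence.

\begin{cor}[Perfect graph theorem]
The complement $G^c$ of a perfect graph $G$ is perfect.
\end{cor}
\begin{proof}
By (5)$\to$(0), the families $\mc{C}(G)$ and $\mc{A}(G)=\mc{C}(G^c)$ are
geometric duals. Now apply (0)$\to$(5) to $\mc{C}(G^c)$, and note that a graph
is determined by its cliques.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $B=B(X_{\mc{F}})\cap c_{00}$ and $K=\conv W$, so that $K\subseteq B$ and (2)
reads $B=K$. Throughout, $V$ is a non-empty finite subset of $\Omega$. Since
$W$ is closed under multiplication by $\one_V$, we have
\[ B_V:=B\cap\RR^V=B(X_{\mc{F}\upharpoonright V}),\qquad
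K_V:=K\cap\RR^V=\conv W(\mc{F}^\perp\rest V), \]
and both sets are compact and convex. We first prove that (2), (5), and (6)
are equivalent.

\smallskip
(2)$\to$(6) and (5)$\to$(6): By Lemma \ref{key} it suffices to verify $(*)$.
Let $\|\one_V\|_{\mc{F}}\leq k$. Under (2), $\one_V/k\in B=K$. Under (5),
$\chi(G\rest V)=\omega(G\rest V)=\|\one_V\|_{\mc{F}}\leq k$, so $V$ splits into
$k$ possibly empty anti-cliques, and again $\one_V/k\in K$.

\smallskip
(6)$\to$(2): Let $x\in B_V$, and obtain $x_k$ from $kx$ by rounding each
coordinate towards zero. Then $\|x_k\|_{\mc{F}}\leq k$, so $x_k/k\in K_V$ by (6).
As $k\to\infty$ these vectors converge to $x$, whence $x\in K_V$.

\smallskip
(6)$\to$(5): Let $G=G_{\mc{F}}$. By (6), $\one_V$ is a sum of
$\|\one_V\|_{\mc{F}}$ elements of $W$, and their supports cover $V$. So
\eqref{graph} gives
\[ \chi(G\rest V)\leq\|\one_V\|_{\mc{F}}\leq\omega(G\rest V)\leq\chi(G\rest V). \]
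Hence $G$ is perfect. Moreover, if $V$ is a clique, then
$\|\one_V\|_{\mc{F}}=|V|$, that is, $V\in\mc{F}$. Thus $\mc{F}=\mc{C}(G)$.

\smallskip
The remaining conditions are reformulations of (2).

\smallskip
(1)$\leftrightarrow$(2): Condition (2) says that $B_V=K_V$ for all $V$. By Fact
\ref{ext}, (1) says that $\Ext(B_V)=\Ext(K_V)$ for all $V$. These are
equivalent by Minkowski's theorem.

\smallskip
(2)$\to$(0): A linear functional has the same supremum on $W$ as on $K=B$. So
$\|\cdot\|_{\mc{F}^\perp}=\|\cdot\|^*_{\mc{F}}$ by \eqref{norm} and
\eqref{dualnorm}, and Proposition \ref{sym} gives the duality in the other
order.

\smallskip
(2)$\to$(3)$\to$(4): The set $B$ is norm dense in $B(X_{\mc{F}})$, and the weak$^*$
closure of $B(X_{\mc{F}})$ is $B(X_{\mc{F}}^{**})$ by Goldstine's theorem.

\smallskip
(0)$\to$(2) and (4)$\to$(2): If (2) fails, there are $V$ and
$x\in B_V\setminus K_V$. By separation and \eqref{norm}, some $y\in\RR^V$
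satisfies
\[ \langle x,y\rangle>\max_{z\in K_V}\langle z,y\rangle
=\|y\|_{\mc{F}^\perp}=\sup_{z\in K}\langle z,y\rangle. \]
Then $\|y\|^*_{\mc{F}}>\|y\|_{\mc{F}^\perp}$, so (0) fails. Also, $y\in
X_{\mc{F}}^*$ separates $x$ from the weak$^*$ closure of $K$, so (4) fails.
\end{proof}

\begin{rem}
For finite $\Omega$, the equivalence (2)$\leftrightarrow$(5) is the
sign-symmetric form of Chv\'atal's theorem, which has therefore been reproved
along the way. For uncountable $\Omega$, Borodulin--Nadzieja, Marsy, and
Ryduchowski \cite[Section 3]{BMR} deduced $X_{\mc{C}(G)}^*=Y_{\mc{A}(G)}$ from
the countable case for perfect graphs $G$ without uncountable cliques.
Theorem \ref{main} shows that this restriction on the cliques is not needed.
\end{rem}

\end{document}
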